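# Local Borcherds Products and Special Cycles for Unitary Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study special cycles near the cusps of a ball quotient of dimension $n+1$. For a local Heegner divisor we compute the exact order in the local Picard group, which sharpens and corrects a torsion criterion of Hofmann. We extend the criterion to every codimension $r$. For $n>3r$ we prove a local–global principle at every neat congruence level: a special cycle is torsion at all cusps if and only if it is divisible by the Hodge class in the rational Chow ring. The bound is optimal. In cohomology, the principle fails exactly for $2r-1\le n\le 3r$.

## 0 Introduction and statement of results

Bruinier and Freitag [5] introduced local Borcherds products in order to decide when a Heegner divisor on an orthogonal modular variety is torsion near the boundary. For unimodular lattices, they showed that these local conditions characterize the divisors of global Borcherds products. Hofmann [10] carried the local theory over to unitary groups. His main theorem is a torsion criterion for local Heegner divisors, and his closing remark leaves the passage from local to global open.

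In this paper we replace that criterion by a formula for the order, extend it to all codimensions, and determine when the local conditions imply the global one.

Let $\mathbf k\subset\mathbb C$ be an imaginary quadratic field. Let $V$ be a hermitian space over $\mathbf k$ of signature $(n+1,1)$, $n\geq1$. The form $\langle\cdot,\cdot\rangle$ is linear in the first argument, and is the negative of the form in [10]. Let $\mathbb D$ be the ball of negative lines in $V_{\mathbb C}$, let $\Gamma\subset\mathrm{SU}(V)$ be arithmetic, and put $X=\Gamma\backslash\mathbb D$.

A cusp is given by an isotropic vector $\ell\in V$. Choose an isotropic $\ell'$ with $\langle\ell,\ell'\rangle=1$ and put $W=\ell^\perp\cap\ell'^\perp$. We represent points of $\mathbb D$ by vectors $z$ with $\langle z,\ell\rangle=1$. The unipotent elements of $\Gamma$ fixing $\ell$ form a Heisenberg group $\Gamma_\ell$, an extension of a lattice $D\subset W$ by a group of translations $\nu\mathbb Z$. It acts on the standard neighborhoods $U_\epsilon(\ell)$ of the cusp.

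Let $1\le r\le n$. For $x\in V^r$ put $Q(x)=(\langle x_j,x_i\rangle)_{i,j}$. If $Q(x)>0$, the lines orthogonal to $x$ form a sub-ball $\mathbb D_x$ of codimension $r$. Suppose that $x\perp\ell$, and let $\mathfrak a\subset\mathbf k^r$ be a $\mathbb Z$-lattice containing $\langle t,x\rangle$ for all $t\in D$. Then
$$\mathbf H(x,\mathfrak a)=\{z\in U_\epsilon(\ell);\ \langle z,x\rangle\in\mathfrak a\}$$
is $\Gamma_\ell$-invariant. A *local special cycle* is a finite integral combination of such cycles. For $r=1$ these include the local Heegner divisors of [10]. We write $\operatorname{vol}\mathfrak a$ for the covolume of $\mathfrak a$ in $\mathbb C^r$.

**Theorem 0.1.** *Let $\mathbf H=\sum_i c_i\mathbf H(x_i,\mathfrak a_i)$ be a local Heegner divisor, and put*
$$F(t,t')=\sum_i c_i\frac{\langle t,x_i\rangle\langle x_i,t'\rangle}{\operatorname{vol}\mathfrak a_i},\qquad \kappa=\frac{\nu}{2n}\sum_i c_i\frac{\langle x_i,x_i\rangle}{\operatorname{vol}\mathfrak a_i}\in\mathbb Q .$$
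*Then $\mathbf H$ is torsion in $\operatorname{Pic}(\Gamma_\ell\backslash U_\epsilon(\ell))$ if and only if $F$ is proportional to $\langle\cdot,\cdot\rangle$ on $W$. In that case its order is the least $m\geq1$ with*
$$m\kappa\in\mathbb Z\quad\text{and}\quad\chi^m=\chi_0^{m\kappa}.$$
*Here $\chi_0$ and $\chi$ are the semicharacters of $D$ given by (1.1) and (2.1).*

The equation in [10, Theorem 3.1] contains an additional symmetric bilinear term. It is sufficient for torsion but not necessary; see Remark 2.1.

From now on $\Gamma$ is a neat congruence subgroup. Let $\mathrm{CH}^r(X,\ell)$ be the Chow group of the punctured spectrum of the completed local ring at $\ell$ of the Baily–Borel compactification $X^*$. In orthonormal coordinates, view $w\in W_{\mathbb C}^r$ as an $n\times r$ matrix with maximal minors $w_I$. Let $\mathcal P_r$ be the space of polynomials $\sum p_{IJ}w_I\overline{w_J}$ killed by all the operators $\sum_s\partial^2/\partial w_{si}\partial\bar w_{sj}$. We evaluate them on $(\ell^\perp)^r$ through $\ell^\perp/\mathbf k\ell=W$.

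**Theorem 0.2.** *For a local special cycle $\sum_i c_i\mathbf H(x_i,\mathfrak a_i)$ of codimension $r$, the following are equivalent.*

1. *It is torsion in $\mathrm{CH}^r(X,\ell)$.*
2. *Its class in $H^{2r}(\Gamma_\ell\backslash U_\epsilon(\ell),\mathbb Q)$ vanishes.*
3. *$\sum_i c_iP(x_i)/\operatorname{vol}\mathfrak a_i=0$ for all $P\in\mathcal P_r$.*

A *special cycle* on $X$ is any finite integral combination of images of sub-balls $\mathbb D_x$. Let $\lambda$ be the Hodge class, that is, the first Chern class of the tautological line bundle. Our main result is the following.

**Theorem 0.3.** *Let $n>3r$. For a special cycle $Z$ of codimension $r$ on $X$, the following are equivalent.*

- (a) *$Z$ is torsion in $\mathrm{CH}^r(X,\ell)$ for every cusp $\ell$.*
- (b) *$Z=\sum_{j=1}^r\lambda^jZ_j$ in $\mathrm{CH}^r(X)_{\mathbb Q}$, where $Z_j$ is a rational multiple of a special cycle of codimension $r-j$.*
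- (c) *The class of $Z$ lies in $\lambda\cdot H^{2r-2}(X,\mathbb Q)$.*

*For $r=1$ they hold if and only if a positive multiple of $Z$ is the divisor of a Borcherds product for some lattice in $V$.*

**Theorem 0.4.** *Fix any $V$ and $1\le r\le n$. The implication* (a)$\Rightarrow$(c) *holds for all $\Gamma$ and $Z$ if and only if $n>3r$ or $n\le 2r-2$.*

For divisors, the local–global principle therefore holds at all levels precisely when $n\geq4$. For $n\le2r-2$, both (a) and (c) are automatic, and we make no claim about (b). For $r\geq2$, the proof of (b) uses the modularity theorem in Raum's preprint [24]. The other assertions do not depend on it.

For orthogonal groups, the local–global theorem for divisors was extended by Huang, Li, Müller and Ye [11] and by Li and Ye [16]. Yao [27] proved a converse theorem for unitary Borcherds products under a splitting hypothesis. He asked whether the Heegner classes extending to $X^*$ span only a line, and the case $r=1$ of Theorems 0.3 and 0.4 answers this. The cohomology classes of special cycles on the toroidal boundary, and their relation to $\mathcal P_r$, were computed by Greer and Tayou [8]. Our proof of Theorem 0.2 builds on that computation.

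*The paper is organized as follows.* Section 1 describes the cusps. Sections 2 and 3 prove the local theorems. Section 4 is the central part: it shows that for $n>3r$ the theta series of the cusps account for all global obstructions. Section 5 proves Theorems 0.3 and 0.4.

## 1 Hermitian spaces and symmetric domains

### 1.1 Stabilizer of the cusp

Write $z=\ell'+\sigma+i\tau\ell$ with $\sigma\in W_{\mathbb C}$, and put $e(x)=\exp(2\pi ix)$. The set $U_\epsilon(\ell)$ is given by $-\langle z,z\rangle=2\Im\tau-\langle\sigma,\sigma\rangle>1/\epsilon$. The elements of $\Gamma_\ell$ act by
$$[s,t]:(\tau,\sigma)\mapsto\bigl(\tau+s+i\langle\sigma,t\rangle+\tfrac i2\langle t,t\rangle,\ \sigma+t\bigr),\qquad t\in D,\quad s\in\mathbb R\cap i\mathbf k .$$
The center consists of the $[s,0]$ with $s\in\nu\mathbb Z$, where $\nu>0$.

For a hermitian form $F$ and a semicharacter $\chi$ of $D$ belonging to it, put
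$$j_{F,\chi}(t,\sigma)=\chi(t)\exp\bigl(\pi F(\sigma,t)+\tfrac\pi2F(t,t)\bigr).$$
By the Appell–Humbert theorem [1, §2.2], each line bundle on $A=W_{\mathbb C}/D$ is defined by exactly one such factor. The element $[s,t]$ divides $q=e(\tau/\nu)$ by $j_{F_0,\chi_0}(t,\sigma)$, where
$$F_0=\tfrac2\nu\langle\cdot,\cdot\rangle,\qquad\chi_0(t)=e(-s/\nu)\quad\text{for }[s,t]\in\Gamma_\ell. \tag{1.1}$$
The semicharacter $\chi_0$ has finite order.

### 1.2 Boundary components

Let $\mathcal N$ be the ample line bundle on $A$ defined by (1.1). Then $\Gamma_\ell\backslash U_\epsilon(\ell)$ is a punctured disk bundle in $\mathcal N^{-1}$. For neat $\Gamma$ and small $\epsilon$, it is a punctured neighborhood of the cusp in $X^*$. The completed local ring at the cusp is
$$\hat{\mathcal O}=\prod_{j\geq0}H^0(A,\mathcal N^j)q^j.$$
The class $\lambda$ is ample on $X^*$ and trivial near each cusp.

### 1.3 Special cycles

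Let $\mathbb A_f$ be the finite adeles of $\mathbb Q$ and let $G=\mathrm U(V)$. For a hermitian space $U$, let $\omega_U$ be the space of Schwartz functions on $U(\mathbb A_f)^r$. For $T>0$ and $\Gamma$-invariant $\varphi\in\omega_V$, the sum
$$Z(T,\varphi)=\sum_{x\in V^r,\ Q(x)=T}\varphi(x)\,\mathbb D_x$$
descends to an algebraic cycle on $X$.

Every special cycle is a finite sum of such cycles. Indeed, let $K$ be the closure of $\Gamma$ in $\mathrm{SU}(V)(\mathbb A_f)$. The orbit $Kx$ is compact and open in the adelic quadric $Q=Q(x)$. Witt's theorem and strong approximation for $\mathrm{SU}(x^\perp)$ give $Kx\cap V^r=\Gamma x$.

If $z\in\mathbb D_x\cap U_\epsilon(\ell)$, the Cauchy–Schwarz inequality in $z^\perp$ gives $|\langle x_j,\ell\rangle|^2\le\epsilon T_{jj}$. The numbers $\langle x_j,\ell\rangle$ with $\varphi(x)\ne0$ lie in a lattice. So for small $\epsilon$, only tuples $x\perp\ell$ contribute near the cusp.

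## 2 Local Heegner divisors and Borcherds products

### 2.1 Local Borcherds products

Let $\mathfrak a\subset\mathbf k$ be a lattice and $v=\operatorname{vol}\mathfrak a$. Put $\varepsilon_{\mathfrak a}=1$ on $2\mathfrak a$ and $\varepsilon_{\mathfrak a}=-1$ on the rest of $\mathfrak a$. The Weierstrass sigma function times a suitable factor $\exp(cw^2)$ is an entire function $\vartheta$ with divisor $\mathfrak a$, satisfying
$$\vartheta(w+\alpha)=\varepsilon_{\mathfrak a}(\alpha)\exp\bigl(\tfrac\pi v(w\bar\alpha+\tfrac12\alpha\bar\alpha)\bigr)\vartheta(w)\qquad(\alpha\in\mathfrak a).$$
Define
$$\Psi_{x,\mathfrak a}(z)=\vartheta(\langle z,x\rangle)\exp\bigl(-\tfrac\pi v\langle\sigma,x\rangle\langle x,\ell'\rangle\bigr).$$
This function has divisor $\mathbf H(x,\mathfrak a)$. By the product expansion of $\vartheta$, it is a local Borcherds product multiplied by a unit.

For $\mathbf H$ as in Theorem 0.1, put $\Psi=\prod_i\Psi_{x_i,\mathfrak a_i}^{c_i}$. Substituting $\alpha=\langle t,x_i\rangle$ above, we find that $\Psi$ has the automorphy factor $j_{F,\chi}$, with
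$$\chi(t)=\prod_i\left[\varepsilon_{\mathfrak a_i}(\langle t,x_i\rangle)\,e\!\left(\frac{\Im(\langle\ell',x_i\rangle\langle x_i,t\rangle)}{\operatorname{vol}\mathfrak a_i}\right)\right]^{c_i}. \tag{2.1}$$
The numbers $\nu$, $\operatorname{vol}\mathfrak a_i$ and the imaginary parts in (2.1) all lie in the $\mathbb Q$-line $\mathbb R\cap i\mathbf k$. Hence $\kappa\in\mathbb Q$, and $\chi$ has finite order.

### 2.2 The order of a local Heegner divisor

*Proof of Theorem 0.1.* We claim that $m\mathbf H$ is principal if and only if
$$mF=jF_0\quad\text{and}\quad\chi^m=\chi_0^j\qquad\text{for some }j\in\mathbb Z. \tag{2.2}$$
If (2.2) holds, then $q^j\Psi^m$ is invariant and has divisor $m\mathbf H$.

Conversely, let $f$ be invariant with divisor $m\mathbf H$. Then $f/\Psi^m$ is a unit on a punctured disk bundle over $W_{\mathbb C}$. It therefore equals $q^j\exp g$, with $j\in\mathbb Z$ and a holomorphic function $g=\sum_{l\in\mathbb Z}g_l(\sigma)q^l$. The invariance of $f$ gives
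$$j_{F,\chi}^{\,m}\;j_{F_0,\chi_0}^{-j}\;\exp(g\circ[s,t]-g)=1 .$$
So $g\circ[s,t]-g$ is independent of $q$, and equals its constant term $g_0(\sigma+t)-g_0(\sigma)$. Thus $(mF-jF_0,\chi^m\chi_0^{-j})$ defines the trivial bundle on $A$. Uniqueness in the Appell–Humbert theorem gives (2.2).

If $F$ is proportional to $F_0$, taking traces gives $F=\kappa F_0$. Then (2.2) is the condition stated in the theorem, and it holds for all sufficiently divisible $m$. ∎

**Remark 2.1.** Suppose that $\mathcal O_{\mathbf k}^\times=\{\pm1\}$, and let $\mathfrak d$ be the different. Consider the even lattice $\mathcal O_{\mathbf k}\ell\oplus\mathfrak d^{-1}\ell'\oplus\mathcal O_{\mathbf k}^n$, where the last summand has an orthonormal basis $e_1,\dots,e_n$. The Heegner divisor of its vectors of norm one is locally $2\sum_i\mathbf H(e_i,\mathcal O_{\mathbf k})$. This is torsion by Theorem 0.1.

The equation in [10, Theorem 3.1] would also require the vanishing of
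$$\sum_{x=\pm e_i}\langle t,x\rangle\langle t',x\rangle=2\sum_i t_it_i'.$$
The discrepancy comes from [10, Lemma 2.1], which omits the symmetric forms. For a symmetric integral bilinear form $b$, the cocycle $2b$ is the coboundary of $t\mapsto-b(t,t)$.

## 3 Local special cycles

### 3.1 The torsion criterion

As in [8], attach to $w\in W_{\mathbb C}^r$ the constant form
$$\eta(w)=\bigwedge_{j=1}^r\tfrac i2\,d\langle\sigma,w_j\rangle\wedge d\overline{\langle\sigma,w_j\rangle}.$$
These forms span the constant $(r,r)$-forms, and their coordinates span the polynomials $\sum p_{IJ}w_I\overline{w_J}$.

Each operator in the definition of $\mathcal P_r$ sends $\eta(w)$ to a multiple of the Kähler form. For $i=j=r$, the cofactor is a nonzero constant times $\eta(w_1,\dots,w_{r-1})$. Hence $\mathcal P_r$ is spanned by the coordinates of the primitive part $\eta_0(w)$.

In particular, $\mathcal P_r\neq0$ exactly when $n\geq2r$. In that case $\eta_0(w)\neq0$ for every independent tuple $w$, because such tuples form one orbit of $\mathrm U(n)\times\mathrm{GL}_r(\mathbb C)$.

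*Proof of Theorem 0.2.* The cycle $\mathbf H(x,\mathfrak a)$ is the pull-back of a fiber of the homomorphism
$$A\to\mathbb C^r/\mathfrak a,\qquad \sigma\mapsto\langle\sigma,x\rangle,$$
over a torsion point. This fiber has cohomology class $\eta(x)/\operatorname{vol}\mathfrak a$. So our cycle is the pull-back of a cycle $y$ on $A$, and (3) says that the class of $y$ is divisible by $c_1(\mathcal N)$. By the Gysin sequence, this is equivalent to (2).

Assume (3). Let $\mathcal D\subset\mathrm{CH}^*(A)_{\mathbb Q}$ be the subalgebra generated by symmetric line bundles. By the theorem of Moonen [20] and O'Sullivan [21], $\mathcal D$ injects into cohomology.

The algebra $\mathcal D$ contains $c_1(\mathcal N)$, since $\chi_0$ has finite order. It also contains $y$. Indeed, all torsion points of $\mathbb C^r/\mathfrak a$ have the same rational Chow class, and this variety is isogenous to a product of elliptic curves. Finally, $A$ is isogenous to a power of a CM elliptic curve. So divisor classes span $H^{1,1}(A)$, and $\mathcal D\otimes\mathbb C$ maps onto $\bigoplus_jH^{j,j}(A)$. It follows that $y\in c_1(\mathcal N)\mathcal D$. Since $\mathcal N$ becomes trivial on the punctured spectrum of $\hat{\mathcal O}$, we obtain (1).

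Assume (1). Resolve $\operatorname{Spec}\hat{\mathcal O}$ by inserting the zero section $A$ of $\mathcal N^{-1}$. By the localization sequence, the closure of our cycle is equivalent, with rational coefficients, to a cycle $y'$ supported on $A$. Intersecting with the Cartier divisor $A$ gives $y=-c_1(\mathcal N)y'$, and (3) follows. ∎

### 3.2 The conditions at all cusps

Define $I:\omega_V\to\omega_W$ by
$$I\varphi(w)=\int_{(\mathbf k\otimes\mathbb A_f)^r}\varphi(w+c\ell)\,dc .$$

**Proposition 3.1.** *A special cycle $\sum_iZ(T_i,\varphi_i)$ is torsion at all cusps if and only if*
$$\sum_i\ \sum_{w\in W^r,\ Q(w)=T_i}P(w)\,(Ig\varphi_i)(w)=0\qquad\text{for all }P\in\mathcal P_r,\ g\in G(\mathbb A_f). \tag{3.1}$$

*Proof.* Near $\ell$, only finitely many $w$ contribute to $Z(T,\varphi)$. For such a $w$, let $\mathfrak b\subset\mathbf k^r$ be the period lattice of $c\mapsto\varphi(w+c\ell)$. The contribution of $w$ is
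$$\sum_{c\in\mathbf k^r/\mathfrak b}\varphi(w+c\ell)\,\mathbf H(w+c\ell,\bar{\mathfrak b}).$$
Moreover, $\sum_c\varphi(w+c\ell)/\operatorname{vol}\mathfrak b$ is a fixed positive multiple of $I\varphi(w)$. By Theorem 0.2, torsion at $\ell$ is therefore (3.1) for $g=1$.

Thus torsion at all cusps is (3.1) for $g\in\mathrm{SU}(V)(\mathbb Q)$. By strong approximation, it extends to $\mathrm{SU}(V)(\mathbb A_f)$. For a finite idele $a$ of $\mathbf k$, the isometry $\ell\mapsto a\ell$, $\ell'\mapsto\bar a^{-1}\ell'$, fixing $W$, changes $I$ only by a scalar. Its determinant is $a/\bar a$. By Hilbert's Theorem 90, (3.1) extends to all of $G(\mathbb A_f)$. ∎

## 4 Application to modular forms

### 4.1 Theta series

Let $H=\mathrm U(r,r)$, with Siegel parabolic $B=MN$. Let $\psi$ be the standard character of $\mathbb A/\mathbb Q$. On ideles and completions of $\mathbf k$, the symbol $|\cdot|$ denotes the normalized absolute value.

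For a hermitian space $U$ of dimension $u$, choose a unitary Hecke character $\mu_U$ of $\mathbf k$ restricting to the $u$-th power of the quadratic character of $\mathbf k/\mathbb Q$. The Weil representation of $H(\mathbb A)$ satisfies
$$\mathbf m(a)\Phi(x)=\mu_U(\det a)|\det a|^{u/2}\Phi(xa),\qquad\mathbf n(b)\Phi(x)=\psi(\operatorname{tr}bQ(x))\Phi(x).$$
It commutes with the linear action of $\mathrm U(U)$. We choose the characters multiplicatively in orthogonal decompositions, with $\mu_V=\mu_W=\mu$. Then $I$ is $H(\mathbb A_f)$-equivariant (see [7]). Put $\theta(\Phi)(h)=\sum_{x\in U^r}h\Phi(x)$, and write $\phi^0$ for the Gaussian of a majorant.

Put $d=n+2$. Let $\mathcal W_T(h_\infty)=h_\infty\phi^0(x)$, where $Q(x)=T$ in a positive definite space of dimension $d$ with character $\mu_\infty$. Let $\mathcal S$ be the space of holomorphic cusp forms of weight $d$ and arbitrary level. These are the automorphic forms with an expansion
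$$f=\sum_{T>0}f_T,\qquad f_T(h_\infty h)=a_T(hf)\,\mathcal W_T(h_\infty)\quad(h\in H(\mathbb A_f)).$$
Here $hf$ is the right translate. With the Petersson product $(\cdot,\cdot)$, the space $\mathcal S$ is an admissible unitary representation of $H(\mathbb A_f)$.

For $P\in\mathcal P_r$ and $\varphi\in\omega_W$, the series $\theta_P(\varphi)=\theta(P\phi^0\otimes\varphi)$ lies in $\mathcal S$. Its coefficients are $a_T=\sum_{Q(w)=T}P(w)\varphi(w)$. By Proposition 3.1, these cusp forms are the local obstructions. The rest of this section proves the following theorem.

**Theorem 4.1.** *Let $n>3r$. Let $\varphi_i\in\omega_V$ and $f_i\in\mathcal S$ be finite families with*
$$\sum_i(\theta_P(Ig\varphi_i),f_i)=0\qquad\text{for all }P\in\mathcal P_r,\ g\in G(\mathbb A_f).$$
*Then $\sum_i(\Theta\varphi_i,f_i)=0$ for every $H(\mathbb A_f)$-equivariant linear map $\Theta:\omega_V\to\mathcal S$.*

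### 4.2 Periods

The next two lemmas use the Rankin–Selberg method of Piatetski-Shapiro and Rallis [22]. For $r=1$, a similar unfolding and sieving occurs in Yao's work [27], which follows Metzler.

**Lemma 4.1.** *Let $\dim U=u>3r$, and let $x\in U^r$ with $T=Q(x)>0$. Let $\Phi$ be a finite sum of products of Schwartz functions for the decomposition $U=\operatorname{span}(x)\oplus x^\perp$. Then, for $f\in\mathcal S$,*
$$\int_{\mathrm U(x^\perp)(\mathbb Q)\backslash\mathrm U(x^\perp)(\mathbb A)}(\theta(g\Phi),f)\,dg=c\int_{N(\mathbb A)\backslash H(\mathbb A)}h\Phi(x)\,\overline{f_T(h)}\,dh, \tag{4.1}$$
*with a constant $c>0$. The right side converges absolutely. More precisely, for every Schwartz function $\phi\geq0$ on $M_r(\mathbb A_{\mathbf k})$,*
$$\int_{\mathrm{GL}_r(\mathbb A_{\mathbf k})}\phi(a)\,|f_T(\mathbf m(a))|\,|\det a|^{u/2-r}\,da<\infty. \tag{4.2}$$

*Proof.* Recall that a Siegel Eisenstein series on $\mathrm U(r,r)$ converges absolutely if its section transforms by $|\det a|^s$ with $s>r$. Put
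$$\delta=\tfrac12(u-3r)>0,\qquad\Delta=\mathrm U(T)(\mathbb Q),\qquad R(a)=|\det a|^{r/2}\sum_{\gamma\in\Delta}\phi(\gamma a).$$
Then (4.2) is the integral of $|f_T(\mathbf m(a))|\,R(a)|\det a|^\delta$ over $\Delta\backslash\mathrm{GL}_r(\mathbb A_{\mathbf k})$. We apply the Cauchy–Schwarz inequality.

By Bessel's inequality and unfolding, the integral of $|f_T|^2|\det a|^\delta$ is at most a constant times the integral of $|f|^2$ against an Eisenstein series with $s=r+\delta$. This is finite. The integral of $R^2|\det a|^\delta$ equals
$$\sum_{\gamma\in\Delta}\int_{\mathrm{GL}_r(\mathbb A_{\mathbf k})}\phi(a)\phi(\gamma a)|\det a|^{r+\delta}\,da .$$
Each term is a convergent zeta integral of the matrix algebra. The graphs of the $\gamma$ are distinct maximal isotropic subspaces of $T\oplus(-T)$. So the sum is part of the Siegel Eisenstein series on $\mathrm U(T\oplus-T)$ formed from the Godement section of $\phi\otimes\phi$, again with $s=r+\delta$. This proves (4.2).

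Since $\dim x^\perp>2r$, the convergent Siegel–Weil formula [26], [12] applies. It says that the average of $\theta(g\Phi)(h)$ over $g$ is
$$\sum_{\gamma\in B(\mathbb Q)\backslash H(\mathbb Q)}\ \sum_{x'\in\operatorname{span}(x)^r}\gamma h\Phi(x').$$
Pair this with $f$, unfold, and integrate over $N(\mathbb Q)\backslash N(\mathbb A)$. Since $f$ is cuspidal, only independent tuples $x'$ remain. They form a single free orbit under $M(\mathbb Q)$. By (4.2) we may unfold this orbit too, which gives (4.1). ∎

We will take $\Phi=P\phi^0\otimes\varphi$, where $P\phi^0$ has weight $d$ and $P(xa)=\det(a^*a)P(x)$. At $\mathbf m(a)$, the archimedean integrand in (4.1) is then $P(x)$ times a positive function. So if $P(x)\ne0$, the period is a nonzero multiple of
$$J(\varphi,f;x)=\int_{N(\mathbb A_f)\backslash H(\mathbb A_f)}h\varphi(x)\,\overline{a_T(hf)}\,dh .$$

For a finite set $S$ of primes, a subscript $S$ denotes points over $\prod_{p\in S}\mathbb Q_p$. Let $J_S$ be the same integral over $N_S\backslash H_S$. Call $S$ *large* for data $\varphi_i,f_i,x$ if the following hold at each $p\notin S$:

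- $\mathbf k$ and $\mu_U$ are unramified, and the $f_i$ are fixed by $H(\mathbb Z_p)$;
- the $\varphi_i$ have the common factor $1_{L_p^r}$, with $L_p$ self-dual;
- $x\in L_p^r$, and $T$ is unimodular.

**Lemma 4.2.** *Let $\dim U>3r$ and let $S$ be large. If $\sum_iJ(g\varphi_i,f_i;x)=0$ for all $g\in\mathrm U(U)(\mathbb A_f)$, then $\sum_iJ_S(\varphi_i,f_i;x)=0$.*

*Proof.* Let $p\notin S$. The lattice $L_p\cap x^\perp$ is self-dual of rank greater than $2r$. It therefore has a totally isotropic direct summand $Y$ of rank $r$. Identify $(Y\otimes\mathbb Q_p)^r$ with $M_r(\mathbf k_p)$, and consider
$$h\longmapsto\int_{p^{-1}M_r(\mathcal O_p)}(h1_{L_p^r})(x+y)\,\psi(\operatorname{Tr}\operatorname{tr}y)\,dy ,$$
where $\operatorname{Tr}$ is the trace of $\mathbf k/\mathbb Q$.

At $h=\mathbf m(a)$ this vanishes unless $a$ is integral. In that case we integrate the character over the group of $y$ with $ya$ integral. If $a$ is not invertible modulo $p$, choose an integral row $\rho\not\equiv0$ with $\rho a\equiv0$. The character is nontrivial on the matrices $p^{-1}\gamma\rho$, with $\gamma$ an integral column, so the integral vanishes. Hence our function is supported on $N_pH(\mathbb Z_p)$. It equals $1$ on $H(\mathbb Z_p)$.

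We have $Q(x+y)=T$. By Witt's theorem, the hypothesis remains true when $x$ is replaced by $x+y$ at finitely many primes. Average as above at all $p\in S'\setminus S$, for a finite set $S'\supset S$. We find that $\sum_iJ(\varphi_i,f_i;x)$ still vanishes when the integration is restricted by $h_p\in N_pH(\mathbb Z_p)$ for these $p$. Now let $S'$ increase and use dominated convergence. ∎

### 4.3 Integrals over isotropic lines

From now until the end of Section 4, let $n>3r$. Put $K_S=\prod_{p\in S}H(\mathbb Z_p)$. Write $\omega_S$ for the Schwartz space of $V_S^r$, with its $L^2$-product $\langle\cdot,\cdot\rangle$. The next lemma inverts a Radon transform.

**Lemma 4.3.** *Let $w\in W^r$ with $Q(w)=T>0$, and let $\varphi_i\in\omega_S$. Suppose that $\sum_iJ_S(Ig\varphi_i,f_i;w)=0$ for all $g\in G_S$. Then $\sum_iJ_S(\varphi_i,f_i;x)=0$ for all $x\in V_S^r$ with $Q(x)=T$.*

*Proof.* The space $x^\perp$ has rank $n+2-r\geq2r+3$. So it contains a totally isotropic free $\mathbf k_S$-module $Y$ of rank $r+1$. The characters of $Y^r$ are $y\mapsto\psi(\operatorname{Tr}\operatorname{tr}\xi y)$, with $\xi\in\operatorname{Hom}(Y,\mathbf k_S^r)$. Put
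$$A_i(h,\xi)=\int_{Y^r}h\varphi_i(x+y)\,\psi(\operatorname{Tr}\operatorname{tr}\xi y)\,dy .$$

Write $h=\mathbf n(b)\mathbf m(a)k$ with $k\in K_S$. There are only finitely many functions $k\varphi_i$. Hence $A_i$ vanishes unless $a$ lies in a fixed bounded set. Also $\int|A_i(h,\xi)|\,d\xi\ll|\det a|^{d/2}$, because the $L^1$-norm of a Fourier transform is unchanged by linear substitutions. By (4.2), Fubini's theorem and Fourier inversion, it suffices to prove
$$\sum_i\int_{N_S\backslash H_S}A_i(h,\xi)\,\overline{a_T(hf_i)}\,dh=0 \tag{4.3}$$
for almost all $\xi$.

We may thus assume that $\xi$ is surjective. Its kernel $\mathfrak l$ is then a free isotropic line, and $Y^r/\mathfrak l^r=M_r(\mathbf k_S)$. We claim that the integral defining $A_i$ can be restricted to the preimage of a compact open subgroup $C\subset M_r(\mathbf k_S)$ independent of $h$.

Suppose first that $a^{-1}$ is large at some place of $\mathbf k$. At this place there is a primitive row $\rho$ with $\rho a$ small. For a suitable column $\gamma$ of bounded size, the character is nontrivial at $\gamma\rho$. On the other hand, translation by $\gamma\rho$ preserves the integral of $h\varphi_i$ along $\mathfrak l^r$. So the full integral and the restricted integral both vanish, provided $C$ contains all these $\gamma\rho$. For the remaining $h$, the matrix $a^{-1}$ is bounded, and therefore so is the support in $y$. This proves the claim.

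The left side of (4.3) is now an integral over $y\in C$ of a character times
$$\sum_i\int_{N_S\backslash H_S}\Bigl(\int_{\mathfrak l^r}h\varphi_i(x+y+y')\,dy'\Bigr)\overline{a_T(hf_i)}\,dh .$$
By Witt's theorem, some $g\in G_S$ takes $(x+y,\mathfrak l)$ to $(w,\mathbf k_S\ell)$. So this expression vanishes by hypothesis. ∎

### 4.4 A reproducing formula

By the Cartan decomposition, each $h\in H_S$ lies in some $K_S\mathbf m(a)K_S$, where $a$ is diagonal and its entries are powers of a uniformizer at each place $v$ of $\mathbf k$ over $S$. Put
$$\|h\|=\prod_{j,v}\max(|a_j|_v,|a_j|_v^{-1}),\qquad\deg h=\#(K_ShK_S/K_S).$$
The degree is submultiplicative. We have the standard estimates
$$\deg h\ll\|h\|^{2r-1},\qquad|\langle h\alpha,\beta\rangle|\ll\|h\|^{-d/2}\quad(\alpha,\beta\in\omega_S). \tag{4.4}$$
The function $\|h\|^{-1}/\deg h$ is integrable, since its integral is bounded by a product of geometric series.

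**Lemma 4.4.** *For $f,f'\in\mathcal S$ and $h\in H_S$, we have $|(hf,f')|\ll\|h\|^{n/2}/\deg h$.*

*Proof.* We may assume that $h=\mathbf m(a)$ with $a$ integral. At nonsplit primes the Weyl group achieves this. At split primes, where $H_p=\mathrm{GL}_{2r}(\mathbb Q_p)$, we also shift the exponents by a central element so that zero is a median. This preserves $\deg h$ and does not increase $\|h\|$. Up to scalars of modulus one, these reductions move $f$ and $f'$ within finite sets.

Let $K_1=N_1M_1N_1^-\subset K_S$ be a small principal congruence subgroup fixing $f$ and $f'$. The functionals $f\mapsto a_T(h'f)$, with $h'$ trivial at $S$, separate $\mathcal S$, because $H(\mathbb Q)$ is dense in $H_S$. By admissibility, it therefore suffices to bound the average of $a_T(k\mathbf m(a)f)$ over $k\in K_1$, for finitely many $T$ and finitely many $K_1$-fixed $f$.

We have $\mathbf m(a)^{-1}N_1^-\mathbf m(a)\subset N_1^-$. So this average is bounded by the average of $|a_T(\mathbf m(b)f)|$ over $b\in M_1aM_1$. By (4.2) with $u=n$, the latter is
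$$\ll|\det a|^{r-n/2}/\operatorname{vol}(M_1aM_1).$$
Finally, $\|h\|=|\det a|^{-1}$, and $K_1hK_1=M_1N_1hK_1$ gives $\deg h\ll|\det a|^{-r}\operatorname{vol}(M_1aM_1)$. ∎

We need the following results of Rallis [23] and of Kudla and Sweet [14, §1]. They hold at split and nonsplit primes. Let $U'$ be a local hermitian space of dimension $u'\ge1$, paired with $\mathrm U(s,s)$. The map $\Phi\mapsto(g\mapsto g\Phi(0))$ embeds the $\mathrm U(U')$-coinvariants of the Weil representation into a degenerate principal series. Moreover:

- **(R1)** the image is irreducible if $u'\le s$;
- **(R2)** the image is the whole degenerate principal series if $u'>2s$.

The integrals of matrix coefficients in the next lemma go back to J.-S. Li [15]. A related identity in the equal rank case is due to Mesland and Şengün [19].

**Lemma 4.5.** *Let $K\subset G_S$ be a product of compact open subgroups. There are finitely many $\alpha_l,\beta_l\in\omega_S$ such that, for all $K$-fixed $\varphi\in\omega_S$ and all $\varphi'\in\omega_S$,*
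$$\langle\varphi,\varphi'\rangle=\sum_l\int_{H_S}\langle\varphi,h\alpha_l\rangle\langle h\beta_l,\varphi'\rangle\,dh .$$

*Proof.* By taking tensor products, we reduce to $S=\{p\}$. The space $\Omega=\omega_S\otimes\bar\omega_S$ is the Weil representation of $H_p\times G^\square$, where $G^\square=\mathrm U(V_p\oplus-V_p)=\mathrm U(d,d)$. In the model attached to the diagonal of $V\oplus-V$, the group $H_p$ acts linearly. Evaluation at $0$ in this model is $\varphi\otimes\bar\varphi'\mapsto\langle\varphi,\varphi'\rangle$; see [15].

Since $2r\le d$, the coinvariant space $\Omega_{H_p}$ is irreducible by (R1). So is its smooth dual. Consider the map
$$\Phi'\longmapsto\Bigl(\Phi\mapsto\int_{H_p}\langle\Phi,h\Phi'\rangle\,dh\Bigr).$$
The integral converges by (4.4), as $d>2r-1$. It is positive when $\Phi=\Phi'\neq0$ is nonnegative in the linear model. Thus we have a nonzero $G^\square$-equivariant map from $\bar\Omega$ to the smooth dual of $\Omega_{H_p}$. It is therefore surjective.

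It remains to show that the functional $\varphi\otimes\bar\varphi'\mapsto\int_K\langle k\varphi,\varphi'\rangle\,dk$ belongs to this smooth dual. It is $H_p$-invariant. The map $g\mapsto(g,1)$ embeds $G_p$ as an open subset of the Siegel flag variety of $G^\square$. Our functional pairs the section $g\mapsto g\Phi(0)$ with a locally constant section of the dual principal series supported on the image of $K$. Hence it is smooth. A preimage $\sum_l\alpha_l\otimes\bar\beta_l$ gives the formula. ∎

We now apply an equivariant map under the integral sign. This needs an argument, since the map is not assumed to be continuous.

**Lemma 4.6.** *In the situation of Lemma 4.5, let $\Theta:\omega_S\to\mathcal S$ be $H_S$-equivariant, and let $f\in\mathcal S$. Then*
$$(\Theta\varphi,f)=\sum_l\int_{H_S}\langle\varphi,h\alpha_l\rangle\,(h\Theta\beta_l,f)\,dh .$$

*Proof.* Fix an even $\mathcal O_{\mathbf k}$-stable lattice $L\subset V_S$, with dual $L'$ for the trace form. Let $\varpi\in\mathbf k_S$ be a uniformizer at each place. Let $\omega_j$ be the finite-dimensional space of functions on $(\varpi^{-j}L'/\varpi^jL)^r$, and let $\pi_j$ be the orthogonal projection onto it. For large $j$ the space $\omega_j$ is $K_S$-stable, so $\pi_j$ commutes with $K_S$.

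The functional $(\Theta\pi_j(\cdot),f)$ is represented by an element of $\omega_j$. So for large $j$, Lemma 4.5 gives
$$(\Theta\varphi,f)=\sum_l\int_{H_S}\langle\varphi,h\alpha_l\rangle\,(\Theta\pi_jh\beta_l,f)\,dh .$$
The integrands converge pointwise as $j\to\infty$. Since $d=n+2$, dominated convergence applies once we show, for fixed $\beta$ and uniformly in $j$, that
$$|(\Theta\pi_jh\beta,f)|\ll\|h\|^{n/2}/\deg h. \tag{4.5}$$

We may take $h=\mathbf m(a)$. Write $h=h'h''$, where $h'$ is obtained by truncating the exponents of $a$ to the interval $[-j,j]$. We claim that $\pi_jh\beta=h'\beta'$, where $\beta'$ lies in a fixed finite-dimensional space and has norm $\ll\|h''\|^{-d/2}$.

Both $\pi_j$ and $h$ are tensor products over the $r$ coordinates and the places of $\mathbf k$. So it suffices to treat one factor. There $h$ acts, up to a scalar of modulus one, as a power $E^e$ of the dilation $E\beta(x)=|\varpi|^{d/2}\beta(\varpi x)$. Let $\beta\in\omega_c$ with $0\le c\le j$. For $e\geq0$ and $e'=\min(e,j)$ we have
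$$\pi_jE^e\beta=E^{e'}\bigl(1_{\varpi^{e'-j}L'}\cdot E^{e-e'}\beta\bigr).$$
The function in parentheses lies in $\omega_c$ and is $O(|\varpi|^{(e-e')d/2})$. The case $e<0$ follows by Fourier transform. This proves the claim.

We have $\|h\|=\|h'\|\|h''\|$ and $\deg h\le\deg h'\deg h''$. By Lemma 4.4 and (4.4), the left side of (4.5) is
$$\ll\|h''\|^{-d/2}\,\frac{\|h'\|^{n/2}}{\deg h'}\ll\frac{\|h\|^{n/2}}{\deg h}\,\|h''\|^{2r-2-n}.$$
The last exponent is negative, so (4.5) holds. ∎

### 4.5 Proof of Theorem 4.1

Let $K'\subset H(\mathbb A_f)$ be a product of compact open subgroups fixing all the $f_i$. Finitely many functionals $f\mapsto a_T(h'f)$ separate the finite-dimensional space $\mathcal S^{K'}$. For each $T$ that occurs, choose $w_T\in W^r$ with $Q(w_T)=T$. This is possible since $n>r$.

Choose $S$ large for all the data $I\varphi_i,f_i,w_T$. Enlarge it so that $K'_p=H(\mathbb Z_p)$ contains all the $h'_p$ for $p\notin S$, and so that the $\varphi_i$ have a common factor outside $S$. We keep that factor fixed, and regard $\varphi_i$ as an element of $\omega_S$ and $\Theta$ as a map on $\omega_S$.

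Apply Lemmas 4.1 and 4.2 with $U=W$ to the functions $Ig\varphi_i$, for $g\in G_S$. Then apply Lemma 4.3. For each of our matrices $T$, we obtain
$$\sum_iJ_S(\varphi_i,f_i;x)=0\qquad(x\in V_S^r,\ Q(x)=T). \tag{4.6}$$

Define an $H_S$-equivariant map $\Xi:\omega_S\to\mathcal S$ by
$$\Xi\alpha=\sum_i\int_{H_S}\langle\alpha,h\varphi_i\rangle\,hf_i\,dh .$$
After averaging over a compact open subgroup fixing $\alpha$, the integrand takes values in a finite-dimensional space. There the integral converges by Lemma 4.4. We will show that $\Xi=0$.

The functional $a_T\circ\Xi$ transforms under $N_S$ by $\psi(\operatorname{tr}bT)$. So it depends only on the restriction of $\alpha$ to the quadric $Q=T$. To compute it, we may assume that $\alpha$ is supported on independent tuples, where $Q$ is submersive.

Then $\langle\alpha,\mathbf n(b)\mathbf m(a)k\varphi_i\rangle$ vanishes unless $a$ is bounded. For bounded $a$, the push-forward of $\alpha\cdot\overline{\mathbf m(a)k\varphi_i}$ under $Q$ is uniformly locally constant. So $b$ is bounded as well. By (4.2), we may apply $a_T$ under the integral sign. Fourier inversion on $N_S$ and (4.6) now give
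$$a_T(\Xi\alpha)=\int_{Q(x)=T}\alpha(x)\,\overline{\sum_iJ_S(\varphi_i,f_i;x)}\,dx=0 .$$

By the choice of the functionals and of $S$, the image of $\Xi$ has no nonzero $K'$-fixed vector. This image is stable under $H_S$ and $K'$, so it is orthogonal to all $hf_i$ with $h\in H_S$. By the definition of $\Xi$, it is then orthogonal to itself. Hence $\Xi=0$.

Finally, apply Lemma 4.6 with a group $K$ fixing all the $\varphi_i$, and substitute $h^{-1}$ for $h$. We get
$$\sum_i(\Theta\varphi_i,f_i)=\sum_l(\Theta\beta_l,\Xi\alpha_l)=0. \qquad ∎$$

## 5 Relationship to global obstruction theory

For singular $T\geq0$, Kudla's class $Z(T,\varphi)$ is $(-\lambda)^{r-\operatorname{rk}T}$ times a combination of special cycles of codimension $\operatorname{rk}T$. For $\varphi\in\omega_V$, let $\varphi^\Gamma$ be the average over its finite $\Gamma$-orbit.

The modularity theorem states that, for every linear form $\Lambda$ on $\mathrm{CH}^r(X)_{\mathbb C}$, the series
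$$\Theta_\Lambda\varphi(h_\infty h)=\sum_{T\geq0}\Lambda\bigl(Z(T,h\varphi^\Gamma)\bigr)\mathcal W_T(h_\infty) \tag{5.1}$$
is a holomorphic automorphic form on $H$. If $\Lambda$ factors through cohomology, this is due to Kudla and Millson [13]. For $r=1$ it is due to Hofmann [9] and Liu [17]. The general case is [24, Theorem A], building on [17]. The version with $\varphi^\Gamma$ follows by pushing forward from a level that fixes $\varphi$.

### 5.1 The range $n>3r$

*Proof of Theorem 0.3.* Clearly (b) implies (c). Since $\lambda$ is trivial near the cusps, (c) implies (a) by Theorem 0.2.

Assume (a), and write $Z=\sum_iZ(T_i,\varphi_i)$. Let $K'\subset H(\mathbb A_f)$ be a compact open subgroup fixing the $\varphi_i$. Choose $f_i\in\mathcal S^{K'}$ with $(f,f_i)=a_{T_i}(f)$ for all $f\in\mathcal S^{K'}$. By Proposition 3.1, the hypothesis of Theorem 4.1 holds.

Let $\Lambda$ vanish on all classes of the form in (b). The singular terms of (5.1) then disappear, so $\Theta_\Lambda$ is an equivariant map $\omega_V\to\mathcal S$. Theorem 4.1 gives
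$$\Lambda(Z)=\sum_i(\Theta_\Lambda\varphi_i,f_i)=0.$$
This proves (b). Using only those $\Lambda$ that factor through cohomology proves (c) directly.

Now let $r=1$. Let $L$ run through the positive integer multiples of a $\Gamma$-stable even lattice. Consider weakly holomorphic forms of weight $-n$ for the Weil representation of $L$, with integral coefficients $c(\beta,t)$. The Borcherds product of such a form has divisor
$$\tfrac12\sum_{\beta,\ t>0}c(\beta,-t)Z(t,1_{\beta+L})$$
on $\mathbb D$; see [2], [9]. These forms span the space of all weakly holomorphic forms of this type [18].

Let $\Lambda$ be a linear form on special divisors that kills the divisors coming from $\Gamma$-invariant forms, for all $L$. Define (5.1) with constant term zero. By Borcherds' duality theorem [3, Theorem 3.1], a power series that pairs to zero with all these principal parts is modular. Hence (5.1) is invariant under $\mathrm{SL}_2(\mathbb Z)$. It is invariant under $B(\mathbb Q)$ because $\mathbb D_{xa}=\mathbb D_x$. These two groups generate $H(\mathbb Q)$.

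Theorem 4.1 again gives $\Lambda(Z)=0$. So $Z$ is a rational combination of Borcherds divisors. Passing to a common sublattice and clearing denominators gives the required product. Conversely, the divisor of a Borcherds product satisfies (c). ∎

### 5.2 Counterexamples for $n=3r-1$ and $n=3r$

By Theorem 0.2, condition (a) says that the class of $Z$ comes from $H_c^{2r}(X)$.

**Proposition 5.1.** *Let $n\in\{3r-1,3r\}$. For some $\Gamma$, there is a special cycle satisfying* (a) *but not* (c).

*Proof.* *Step 1: a cusp form orthogonal to all theta series of $W$.* Fix a nonsplit prime $p$. Choose a positive definite space $U$ of dimension $u=4r-n\geq r$ such that the $4r$-dimensional space $W_p\oplus-U_p$ is not split. The number $l=d-u$ is positive and even.

Choose $\mu_U$ with
$$\mu_{U,p}=\mu_p,\qquad\mu_{U,\infty}(z)=\mu_\infty(z)(z/\bar z)^{-l/2}.$$
This is possible because the compact group $\mathbf k^1_\infty\times\mathbf k^1_p$ of norm one elements embeds in $\mathbf k^1\backslash\mathbb A^1_{\mathbf k}$.

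Let $x_I$ be a maximal minor on $U_{\mathbb C}^r$. Then $f=\theta(x_I^{\,l}\phi^0\otimes\varphi_U)$ lies in $\mathcal S$. If $\varphi_U$ is concentrated near one rational tuple with $x_I\ne0$, then $a_T(f)\neq0$ for the Gram matrix $T$ of that tuple.

By the conservation relation [25], the first occurrences of a representation of $H_p$ in the two even Witt towers have dimensions adding up to $4r+2$. For the trivial splitting character, the trivial representation occurs in dimension $0$. It therefore does not occur for $W_p\oplus-U_p$. So there is no nonzero $H_p$-invariant form on $\omega_{W,p}\otimes\bar\omega_{U,p}$. Consequently $f$ is orthogonal to every theta series of $W$. By Rallis' tower property [23], [7], its theta lifts to $G$ are cuspidal.

*Step 2: a nonzero period.* Choose $x\in V^r$ with $Q(x)=T$, and a large set $S$. We take $\varphi$ standard outside $S$, and $\varphi_S=\varphi'\otimes\varphi''$ according to $V=\operatorname{span}(x)\oplus x^\perp$.

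Let $\varphi'$ be the characteristic function of $xM_1$, for a small compact open subgroup $M_1\subset M_S$ fixing $f$. Let $K_1\subset H_S$ be a small compact open subgroup fixing $\varphi'$ and $f$. Since $\dim x^\perp>2r$, (R2) lets us choose $\varphi''$ so that $h\mapsto h\varphi''(0)$ is supported on $B_SK_1$ and equals $1$ on $K_1$.

Then $J_S(\varphi,f;x)$ is a positive multiple of $\overline{a_T(f)}$. Since $d>3r$, Lemma 4.2 applies to $V$. After translating $\varphi$, we may therefore assume that $J(\varphi,f;x)\ne0$.

*Step 3: the cohomology class.* Split $V_{\mathbb C}=V_+\oplus V_-$ at a point of $\mathbb D_x$, and identify the tangent space there with $V_+$. Let $\phi_{\mathrm{KM}}$ be the Schwartz form of [13]. The series $\theta(\phi_{\mathrm{KM}}\otimes\varphi)$ is a closed $(r,r)$-form, and its class is the generating series of the classes $Z(T,\varphi)$. Hence
$$\zeta=(\theta(\phi_{\mathrm{KM}}\otimes\varphi),f)$$
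is closed. Modulo multiples of $\lambda$, its class is a complex combination of special cycles of codimension $r$.

In the Fock model, $\phi_{\mathrm{KM}}$ is a constant times the polynomial $\eta(x_+)$ of Section 3.1, formed for $V_+$. The raising operators of $H(\mathbb R)$ act on polynomials in $x_+$ by multiplication with the entries of $Q(x_+)$. The contraction of $\eta$ with the Kähler form lies in the ideal generated by these entries, and therefore so does $\eta-\eta_0$. Since $f$ is holomorphic, this part pairs to zero with $f$.

We may thus replace $\phi_{\mathrm{KM}}$ by a multiple of $\eta_0(x_+)\phi^0$. It follows that $\zeta$ is pointwise primitive. By Lemma 4.1 and Step 2, it is nonzero after a further translation of $\varphi$. Choose $\Gamma$ fixing $\varphi$.

By Step 1, $\zeta$ is rapidly decreasing. By Borel's theorem [4], rapidly decreasing forms compute $H_c^*(X)$, and forms of moderate growth compute $H^*(X)$. So $[\zeta]$ comes from $H_c^{2r}(X)$. Represent $\lambda$ by the invariant Kähler form. By primitivity, $\bar\zeta\wedge\lambda^{n+1-2r}$ pairs to zero with $\lambda H^{2r-2}(X)$. Its pairing with $\zeta$ is nonzero by the pointwise Hodge–Riemann relations. Thus $[\zeta]$ is not divisible by $\lambda$.

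Both (a) and (c) are linear conditions defined over $\mathbb Q$. So there is also a counterexample with integral coefficients. ∎

### 5.3 The remaining cases

*Proof of Theorem 0.4.* The variety $X^*$ has isolated singularities. Its intersection cohomology is therefore
$$IH^j(X^*)=\begin{cases}H^j(X),&j\le n,\\ \operatorname{im}\bigl(H_c^j(X)\to H^j(X)\bigr),&j=n+1,\\ H_c^j(X),&j>n+1.\end{cases}$$
It satisfies the hard Lefschetz theorem and the Hodge–Riemann relations for $\lambda$; see [6].

If $n\le2r-2$, then $\mathcal P_r=0$. Every special class thus comes from $H_c^{2r}(X)=IH^{2r}(X^*)$, and is divisible by $\lambda$ by hard Lefschetz. The case $n>3r$ is Theorem 0.3.

For $2r-1\le n\le3r$ we construct counterexamples by induction on $r$. They persist on finite covers, by the transfer. By Proposition 5.1, we may assume that $n\le3r-2$.

If $r\geq2$, choose any $x\in V$ of positive norm. The pair $(n-1,r-1)$ is again in our range. So there is a counterexample $y$ of codimension $r-1$ on a quotient $X'$ of $\mathbb D_x$. If $r=1$, then $n=1$. In that case choose a positive $x$ with $x^\perp$ anisotropic, so that $X'$ is a compact curve, and put $y=[X']$.

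After shrinking the groups, we may assume that $X'=\Gamma_x\backslash\mathbb D_x$ and that $\iota:X'\to X$ is a closed embedding. Indeed, if $\gamma\mathbb D_x$ meets $\mathbb D_x$, then $x$ and $\gamma x$ span a positive definite space. So $x-\gamma x$ has norm at most $4\langle x,x\rangle$, and a sufficiently deep congruence condition forces $\gamma x=x$. The normal bundle of $X'$ has class $-\lambda$.

The special cycle $\iota_*y$ satisfies (a), since its class has compact support. In $IH^{2r-2}(X'^*)=H^{2r-2}(X')$, write $[y]=y_0+\lambda y_1$ with $y_0\neq0$ primitive. The class $y_0$ vanishes near the cusps, so we may lift it to $H_c^{2r-2}(X')$. Primitivity gives $\lambda^{n-2r+3}y_0=0$ in $H_c^*(X')$.

Suppose that $\iota_*y$ satisfies (c). Then $\iota_*y_0=\lambda b$ with $b\in H^{2r-2}(X,\mathbb Q)$. Since $2r\le n+1$, this equation also holds in $IH^{2r}(X^*)$. By hard Lefschetz, $b$ has type $(r-1,r-1)$. Moreover $\lambda^{n-2r+4}b=0$, so $b$ is primitive. The Hodge–Riemann relations on $X^*$ and $X'^*$ give
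$$0\le(-1)^{r-1}\int_X(\iota_*y_0)^2\lambda^{n+1-2r}=-(-1)^{r-1}\int_{X'}y_0^2\,\lambda^{n+2-2r}<0 .$$
This contradiction shows that $\iota_*y$ does not satisfy (c). ∎
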